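\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\title[Eichler-Shimura relations via exterior powers]
{Eichler-Shimura relations for local Shimura varieties via exterior powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand\bQ{\mathbf Q}
\newcommand\bZ{\mathbf Z}
\newcommand\Qlbar{\overline{\bQ}_{\ell}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cZ{\mathcal Z}
\newcommand\Iw{\mathrm{Iw}}
\newcommand\lis{\mathrm{lis}}
\newcommand\ug{\underline{\gamma}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
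\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\begin{abstract}
We give a short proof of Koshikawa's integral Eichler-Shimura relation for local Shimura varieties. The spectral action in the original proof is replaced by the Leibniz rule in an exterior algebra and a telescoping sum. The same computation removes the assumptions on $\ell$ and on the level from his theorem on Weil group constituents.
\end{abstract}

\maketitle

\section{Introduction}
Koshikawa \cite{Kos} proved an Eichler-Shimura relation, with integral coefficients, for the Weil group acting on the compactly supported cohomology of a local Shimura variety. We derive this relation from an identity in an exterior algebra. We begin with the statement.

Let $F/\bQ_p$ be a finite extension whose residue field has $q$ elements. Fix a prime $\ell\neq p$ and a square root $q^{1/2}\in\Qlbar$. Let $(G,b,\mu)$ be a local Shimura datum over $F$ \cite[5.1]{RV}, with reflex field $E$, and let $\cM_K$ be the local Shimura variety of level $K\subset G(F)$ \cite[24.1]{SW}, base changed to $\widehat{\overline E}$. For a $\bZ_\ell[q^{1/2}]$-algebra $\Lambda$, put
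\[
R\Gamma_c(\cM_K,\Lambda)=R\Gamma_c(\cM_K,\bZ_\ell)\otimes^{\mathbf L}_{\bZ_\ell}\Lambda .
\]
This is an object of the derived category of smooth representations of $J_b(F)$. The Weil group $W_E$ acts on it from the left, and $\cH_K=\Lambda[K\backslash G(F)/K]$ acts from the right. Let $r_\mu$ be the representation of $\widehat G\rtimes W_E$ attached to $\mu$, and set
\[
n=\dim r_\mu,\qquad d=\dim\cM_K .
\]

Suppose that $G$ is unramified and $\Lambda=\bZ_\ell[q^{1/2}]$. Choose a hyperspecial subgroup $K_0$ and an Iwahori subgroup $\Iw\subset K_0$. The extension $E/F$ is unramified; write $q_E^{1/2}=(q^{1/2})^{[E:F]}$, and let $\sigma\in W_E$ be any lift of the geometric Frobenius. The Hecke polynomial $H_{G,\mu}\in\cH_{K_0}[X]$ \cite[\S2]{Wed} is characterized by its values
\[
H_{G,\mu}(X)(\pi)=\det\bigl(X-q_E^{d/2}\,r_\mu(\varphi_\pi(\sigma))\bigr)
\]
on irreducible unramified $\Qlbar$-representations $\pi$ of $G(F)$, where $\varphi_\pi$ is the unramified $L$-parameter of $\pi$. For each open compact $K\supset\Iw$ there is a homomorphism between centers
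\begin{equation}\label{center}
\cZ(\cH_{\Iw})\to\cZ(\cH_K),\qquad z\mapsto z*1_K ,
\end{equation}
where $\Iw$ has volume $1$. For $K=K_0$ it is bijective, by the Satake and Bernstein isomorphisms. As in \cite[\S1]{Kos}, we use these maps to view $H_{G,\mu}$ in $\cZ(\cH_K)[X]$.

\begin{thm}[{\cite[Theorem 1.1]{Kos}}]\label{main}
Let $G$ be unramified and $K\supset\Iw$. In the ring $\End(R\Gamma_c(\cM_K,\bZ_\ell[q^{1/2}]))$ we have
\[
H_{G,\mu}(\sigma)=0\qquad\text{and}\qquad(\gamma-1)^n=0
\]
for every Frobenius lift $\sigma\in W_E$ and every $\gamma$ in the inertia group $I_E$. The wild inertia group $P_E$ acts trivially on all $H^i_c(\cM_K,\bQ_\ell)$.
\end{thm}

\begin{rem}
In \cite{Kos} the letter $d$ stands for both $n$ and $d$, and $H_{G,\mu}$ is printed as $E_{G,\mu}$ in the theorem. We follow \cite{Kos} for the sign of $\mu$, and \cite{FS} for the normalization of local class field theory.
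\end{rem}

The main point is a Cayley-Hamilton identity for the Hecke functors of Fargues-Scholze \cite{FS}. V.~Lafforgue proved the prototype for shtukas \cite[7.1]{Laf} by expanding the antisymmetrizer on $n+1$ tensor factors. His argument gives $n!$ times the desired relation, which is not enough for $\ell\leq n$. Koshikawa avoids this factor by using the $\infty$-categorical results \cite[X.3.1, X.3.3]{FS}. These produce an action of perfect complexes on a stack of $L$-parameters, and he applies the Cayley-Hamilton theorem to a vector bundle on that stack. The later results for Shimura varieties in \cite{DHKZ1,vdH,DHKZ2,CHZ} also go through the spectral action. For the integral relation for shtukas see \cite[7.2.4]{Xue}, and compare \cite[\S6]{XZ}, which uses vector bundles on a stack of twisted conjugacy classes.

We work instead with the Hecke functors themselves, on the homotopy category. If $g$ is an $n\times n$ matrix, the coefficients $(-1)^kB_k$ of the adjugate of $X-g$ satisfy
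\[
B_k+B_{k-1}\,g=\tr(\wedge^k g),\qquad B_{-1}=B_n=0,
\]
and the Cayley-Hamilton theorem follows by telescoping. We write $B_k$ in terms of Lafforgue's creation and annihilation morphisms, with one leg carrying $\wedge^k r_\mu$. The recursion then becomes the Leibniz rule for contraction with a linear form. No denominators occur, and neither the stack of $L$-parameters nor any property of reductive groups enters the proof of the identity. For matrices, such exterior algebra arguments are classical; see \cite{Greub} and the Cayley-Hamilton-Newton identities of \cite{IOP}. Our contribution is to carry one out for Hecke functors. This is done in Section \ref{exterior}. In Section \ref{cohomology} we deduce Theorem \ref{main}, following \cite[\S3]{Kos} and using the same geometric results of \cite{FS}.

The computation also applies to elements of the group ring of $W_E$, and this gives the second theorem of \cite{Kos} in a stronger form.

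\begin{thm}\label{strong}
Let $(G,b,\mu)$ and $K$ be arbitrary. Let $L$ be an algebraically closed field over $\bZ_\ell[q^{1/2}]$ and $\rho$ an irreducible smooth $L$-representation of $J_b(F)$. Let $\varphi_\rho\colon W_F\to\widehat G(L)\rtimes W_F$ be its Fargues-Scholze parameter, composed with the twisted embedding of \cite[IX.7.1]{FS}. Then every irreducible $W_E$-subquotient of
\[
\Ext^i_{J_b(F)}\bigl(R\Gamma_c(\cM_K,\bZ_\ell[q^{1/2}]),\rho\bigr)(-d/2)
\]
is a constituent of $r_{\mu^{-1}}\circ\varphi_\rho|_{W_E}$.
\end{thm}

In \cite[Theorem 1.3]{Kos} it is assumed, when $L$ has characteristic $\ell$, that $\ell$ is very good for $\widehat G$ and that $K$ is pro-$p$. Theorem \ref{strong} is not used in the proof of Theorem \ref{main}.

\section{Hecke functors and exterior powers}\label{exterior}
Let $\Lambda$ be a commutative ring, $\Gamma$ an affine group scheme over $\Lambda$, $W$ a group, and $\cC$ an additive $\Lambda$-linear category. Representations of $\Gamma$ and of its powers are taken on finite projective $\Lambda$-modules.

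Suppose we are given a $\Lambda$-linear monoidal functor $U\mapsto T_U$ from $\Rep(\Gamma)$ to the $\Lambda$-linear endofunctors of $\cC$. For a finite set $I$ and $U\in\Rep(\Gamma^I)$, we write $T_U$ for the functor attached to the restriction of $U$ to the diagonal. Suppose further that $W^I$ acts on each such $T_U$, subject to two conditions.
\begin{enumerate}
\item[(H1)] Let $I\to J\leftarrow I'$ be maps of finite sets, $U\in\Rep(\Gamma^I)$ and $U'\in\Rep(\Gamma^{I'})$. If a linear map $f\colon U\to U'$ is $\Gamma^J$-equivariant, then $T_f$ is $W^J$-equivariant.
\item[(H2)] For $U\in\Rep(\Gamma^I)$ and $U'\in\Rep(\Gamma^{I'})$, the isomorphism $T_{U\boxtimes U'}\cong T_U\circ T_{U'}$ is $W^I\times W^{I'}$-equivariant.
\end{enumerate}
We abbreviate $T_f$ to $f$. For $U\in\Rep(\Gamma)$ and $\gamma\in W$, the unit and counit of $U$ define the excursion operator
\[
S_{U,\gamma}\colon\ \id_{\cC}\to T_{U\boxtimes U^\vee}\xrightarrow{(\gamma,1)}T_{U\boxtimes U^\vee}\to\id_{\cC}.
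\]

\begin{prop}\label{CH}
Let $V\in\Rep(\Gamma)$ have constant rank $n$, and let $\gamma\in W$. Then
\[
\sum_{k=0}^n(-1)^k\,T_V(S_{\wedge^kV,\gamma})\circ\gamma^{\,n-k}=0\qquad\text{in }\End(T_V).
\]
\end{prop}

\begin{proof}
Put $V_k=\wedge^kV$, with $V_{-1}=0$, and
\[
M_k=V\boxtimes V_k\boxtimes V_k^\vee,\qquad N_k=V_{k+1}\boxtimes V_k^\vee=\Hom(V_k,V_{k+1}).
\]
Let $\iota_\lambda$ denote contraction with $\lambda\in V^\vee$. We use the following $\Gamma$-equivariant maps:
\begin{align*}
\delta_k&\colon V\to M_k, & \delta_k(v)&=v\otimes\id_{V_k},\\
\epsilon_k&\colon M_k\to V, & \epsilon_k(v\otimes y\otimes\xi)&=\xi(y)\,v,\\
m_k&\colon M_k\to N_k, & m_k(v\otimes y\otimes\xi)&=(v\wedge y)\otimes\xi,\\
m'_k&\colon M_k\to N_{k-1}, & m'_k(v\otimes y\otimes\xi)&=y\otimes\xi(v\wedge-),\\
c_k&\colon N_k\to V, & \lambda\bigl(c_k(y\otimes\xi)\bigr)&=\xi(\iota_\lambda y)\quad(\lambda\in V^\vee).
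\end{align*}
For $k\geq0$ they satisfy
\begin{equation}\label{linear}
m_{k-1}\delta_{k-1}=m'_k\delta_k,\qquad c_km_k+c_{k-1}m'_k=\epsilon_k .
\end{equation}
Both sides of the first equation send $v$ to the map $v\wedge-$. The second, evaluated on $v\otimes y\otimes\xi$ and paired with $\lambda$, is $\xi$ applied to the Leibniz rule
\[
\iota_\lambda(v\wedge y)+v\wedge\iota_\lambda y=\lambda(v)\,y .
\]

For $g,h\in\Gamma$, the map $\delta_k$ intertwines $g$ with $(g,h,h)$, the map $m_k$ intertwines $(g,g,h)$ with $(g,h)$, and $m'_k$ intertwines $(h,g,h)$ with $(g,h)$. By (H1) the same holds for $g,h\in W$ after applying $T$. Taking $g=\gamma$ and $h=1$ gives
\begin{equation}\label{commute}
\begin{aligned}
\delta_k\,\gamma&=(\gamma,1,1)\,\delta_k,\\
m_k\,(1,\gamma,1)(\gamma,1,1)&=(\gamma,1)\,m_k,\\
m'_k\,(1,\gamma,1)&=(\gamma,1)\,m'_k .
\end{aligned}
\end{equation}

Now define
\[
B_k=c_k\,m_k\,(1,\gamma,1)\,\delta_k\in\End(T_V).
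\]
We have $B_{-1}=B_n=0$, because $N_{-1}=N_n=0$. By \eqref{commute} and the first equation of \eqref{linear},
\begin{align*}
B_{k-1}\gamma&=c_{k-1}\,m_{k-1}\,(1,\gamma,1)(\gamma,1,1)\,\delta_{k-1}\\
&=c_{k-1}\,(\gamma,1)\,m_{k-1}\,\delta_{k-1}\\
&=c_{k-1}\,(\gamma,1)\,m'_k\,\delta_k\\
&=c_{k-1}\,m'_k\,(1,\gamma,1)\,\delta_k .
\end{align*}
Adding $B_k$, and using the second equation of \eqref{linear} and then (H2), we get
\[
B_k+B_{k-1}\gamma=\epsilon_k\,(1,\gamma,1)\,\delta_k=T_V(S_{V_k,\gamma}).
\]
Multiply on the right by $(-1)^k\gamma^{n-k}$ and sum over $0\leq k\leq n$. The left side telescopes to $(-1)^nB_n+B_{-1}\gamma^{n+1}=0$.
\end{proof}

\section{Cohomology of local Shimura varieties}\label{cohomology}
Let $\Lambda$ be a $\bZ_\ell[q^{1/2}]$-algebra, and let $E'/F$ be a finite Galois extension that contains $E$ and splits $G$. We take $\Gamma=\widehat G\rtimes\Gal(E'/E)$ and $W=W_E$, and we take for $\cC$ the homotopy category of $\cD_{\lis}(\Bun_G,\Lambda)$.

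Sheaves on the stratum $i^b\colon\Bun_G^b\to\Bun_G$ are identified with complexes of smooth representations of $J_b(F)$, and $i^{b*}$ has a fully faithful left adjoint $i^b_\sharp$ \cite[VII.7.1, VII.7.2]{FS}. For the open stratum $j\colon\Bun^1_G\to\Bun_G$ this adjoint is $j_!$. Put $A_K=\cInd_K^{G(F)}\Lambda=C_c(G(F)/K,\Lambda)$. Its endomorphisms are the right convolutions by elements of $\cH_K$.

We use the following results of Fargues-Scholze.
\begin{enumerate}
\item[(FS1)] \cite[IX.2]{FS} The Hecke functors give monoidal functors from $\Rep(\Gamma^I)$ to $W_E^I$-equivariant exact endofunctors of $\cD_{\lis}(\Bun_G,\Lambda)$. They are functorial in $I$ and compatible with extension of scalars. Functoriality in $I$ gives (H1), and monoidality then gives (H2).

\item[(FS2)] \cite[proof of IX.3.1]{FS} There is an isomorphism
\[
R\Gamma_c(\cM_K,\Lambda)[d](d/2)\cong i^{b*}T_{r_\mu}(j_!A_K),
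\]
compatible with the actions of $W_E$ and $\cH_K$.

\item[(FS3)] \cite[IX.4.1, IX.7]{FS} Let $\Lambda=L$ be an algebraically closed field and $\rho$ an irreducible smooth representation of $J_b(F)$. Let $U\in\Rep(\Gamma^I)$, let $u\colon L\to U$ and $u'\colon U\to L$ be $\Gamma$-equivariant, and let $(\gamma_i)\in W_E^I$. Then the operator $T_{u'}\circ(\gamma_i)\circ T_u$ acts on $i^b_\sharp\rho$ by the scalar $u'\circ(\varphi_\rho(\gamma_i))\circ u$. This includes the stratum $b=1$, where $J_b=G$.

\item[(FS4)] \cite[IX.6.5, IX.7.3]{FS} Fargues-Scholze parameters agree with local class field theory for tori and are compatible with parabolic induction. Hence, for unramified $G$, the parameter of an irreducible unramified $\Qlbar$-representation $\pi$ is the usual $\varphi_\pi$.

\item[(FS5)] \cite[IX.5.1]{FS} If $A$ is a compact object of $\cD_{\lis}(\Bun_G,\Lambda)$ and $V\in\Rep(\Gamma)$, then an open subgroup of $P_E$ acts trivially on $T_V(A)$.
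\end{enumerate}
In \cite{FS} the Hecke functors are written for $W_F$. As in \cite[IX.3]{FS} and \cite[\S3]{Kos}, we use them over $E$, by pulling back each leg along the finite \'etale map $\Div^1_E\to\Div^1_F$. Statements (FS3) and (FS5) follow from their versions over $F$. Indeed, $U\in\Rep(\Gamma^I)$ is a $\Gamma^I$-direct summand of its induction to $(\widehat G\rtimes\Gal(E'/F))^I$, and \cite[IX.4.1]{FS} only requires $u$ and $u'$ to be $\widehat G$-equivariant.

Since $j_!$ is fully faithful, $S_{\wedge^kr_\mu,\gamma}$ restricts to a natural endomorphism of all smooth representations of $G(F)$. On $A_K$ it is therefore right convolution by a central element
\[
s_{k,K}(\gamma)\in\cZ(\cH_K),
\]
namely the image of $1_K\in A_K$.

\begin{thm}[{cf.~\cite[Theorem 3.1]{Kos}}]\label{Hecke}
For any $(G,b,\mu)$, any $K$ and any $\gamma\in W_E$, the endomorphism
\[
\sum_{k=0}^n(-1)^k\,s_{k,K}(\gamma)\,\gamma^{\,n-k}
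\]
of $R\Gamma_c(\cM_K,\Lambda)(d/2)$ is zero.
\end{thm}

\begin{proof}
Evaluate Proposition \ref{CH} for $V=r_\mu$ at the object $j_!A_K$, apply $i^{b*}$, and use (FS2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Lambda=\bZ_\ell[q^{1/2}]\subset\Qlbar$, and let $\gamma\in W_E$. Naturality for the inclusion $A_K\subset A_{\Iw}$ gives
\[
s_{k,K}(\gamma)=1_K*s_{k,\Iw}(\gamma)
\]
for every $K\supset\Iw$, including $K_0$. So $s_{k,K}(\gamma)$ is obtained from $s_{k,K_0}(\gamma)$ through the maps \eqref{center}, just as for the coefficients of $H_{G,\mu}$.

By the Satake isomorphism, an element of $\cH_{K_0}$ is determined by its eigenvalues on the lines $\pi^{K_0}=\Hom_{G(F)}(A_{K_0},\pi)$, for $\pi$ irreducible and unramified over $\Qlbar$. By naturality, the eigenvalue of $s_{k,K_0}(\gamma)$ is the scalar by which $S_{\wedge^kr_\mu,\gamma}$ acts on $\pi$. By (FS3) and (FS4) this scalar is
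\begin{equation}\label{trace}
\tr\bigl(\wedge^kr_\mu(\varphi_\pi(\gamma))\bigr).
\end{equation}

For $\gamma=\sigma$ we conclude that
\[
H_{G,\mu}(X)=\sum_{k=0}^n(-1)^kq_E^{kd/2}\,s_{k,K}(\sigma)\,X^{n-k}.
\]
The twist by $(d/2)$ multiplies the action of $\sigma$ by $q_E^{-d/2}$. Thus Theorem \ref{Hecke}, multiplied by $q_E^{nd/2}$, says that $H_{G,\mu}(\sigma)=0$.

For $\gamma\in I_E$ we have $r_\mu(\varphi_\pi(\gamma))=1$, so \eqref{trace} gives $s_{k,K}(\gamma)=\binom nk$. The twist is unramified, so Theorem \ref{Hecke} says that $(\gamma-1)^n=0$.

Finally, $j_!A_K$ is compact after extending scalars to $\Qlbar$ \cite[VII.7.4]{FS}. By (FS5) and (FS2), each $\gamma\in P_E$ acts with finite order on $H^i_c(\cM_K,\bQ_\ell)\otimes\Qlbar$. It also acts unipotently, hence trivially.
\end{proof}

\section{Proof of Theorem \ref{strong}}
We first extend Proposition \ref{CH} to the group ring, keeping the notation of its proof. That one should consider characteristic polynomials on the whole group ring is familiar from Chenevier's determinants \cite{Che}.

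Let $x=\sum_{i\in I}a_i\gamma_i\in\Lambda[W]$ and $\ug=(\gamma_i)\in W^I$. Let $U=V^{\oplus I}\in\Rep(\Gamma^I)$, with the $i$-th copy of $\Gamma$ acting on the $i$-th summand. Consider the $\Gamma$-equivariant maps
\[
\alpha\colon V\to U,\quad v\mapsto(v)_{i\in I},\qquad\qquad\beta\colon U\to V,\quad(v_i)\mapsto\sum_i a_iv_i .
\]
Write $U_k,\alpha_k,\beta_k$ for the $k$-th exterior powers of $U,\alpha,\beta$.

We let $x$ act at a factor $V_k$ of an external tensor product as follows: apply $\alpha_k$ to that factor, act by $\ug$ on the resulting factor $U_k$, and apply $\beta_k$. For example, on $T_{M_k}$,
\[
(1,x,1)=(1\otimes\beta_k\otimes1)\,(1,\ug,1)\,(1\otimes\alpha_k\otimes1).
\]
On $T_V$ itself this gives $\beta\ug\alpha=\sum a_i\gamma_i=x$, by (H1) for the inclusions of the summands of $U$. Define
\[
S_{k,x}\colon\ \id_\cC\to T_{V_k\boxtimes V_k^\vee}\xrightarrow{(x,1)}T_{V_k\boxtimes V_k^\vee}\to\id_\cC .
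\]

\begin{prop}\label{ring}
For $A\in\cC$ we have $\sum_{k=0}^n(-1)^kS_{k,x}\circ x^{n-k}=0$ in $\End(T_V(A))$, where $S_{k,x}$ is evaluated at the object $T_V(A)$.
\end{prop}

\begin{proof}
We check the three relations \eqref{commute} with $x$ in place of $\gamma$. The map $\delta_k$ leaves the factor $V$ untouched, and $m'_k$ leaves the middle factor $V_k$ untouched. The same formulas therefore define $\Gamma^I\times\Gamma$-equivariant maps
\[
U\to U\boxtimes V_k\boxtimes V_k^\vee,\qquad V\boxtimes U_k\boxtimes V_k^\vee\to U_k\boxtimes V_{k-1}^\vee,
\]
compatible with the maps induced by $\alpha$ and $\beta$. So (H1) gives the first and third relations.

By (H1), a $\Gamma$-equivariant map applied to one factor commutes with the action of $\ug$ on another. Hence
\[
(1,x,1)(x,1,1)=(\beta\otimes\beta_k\otimes1)\,(\ug,\ug,1)\,(\alpha\otimes\alpha_k\otimes1).
\]
The wedge product $U\otimes U_k\to U_{k+1}$ is $\Gamma^I$-equivariant and compatible with the maps induced by $\alpha$ and $\beta$. So (H1) gives the second relation as well.

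The telescoping computation in Proposition \ref{CH} used only \eqref{linear} and \eqref{commute}. It now gives
\[
\sum_{k=0}^n(-1)^k\,\epsilon_k\,(1,x,1)\,\delta_k\circ x^{n-k}=0 .
\]
Move the factor $V$ to the last position, using (H1). Then (H2) identifies $\epsilon_k(1,x,1)\delta_k$ with $S_{k,x}$ evaluated at $T_V(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Take $\Lambda=L$, $V=r_\mu$ and $Y=T_V(j_!A_K)$, and write $r=r_\mu\circ\varphi_\rho|_{W_E}$. By (FS2), the module in the theorem is
\[
\cE=\Hom(i^{b*}Y,\rho[t]),\qquad t=i+d,
\]
with $\gamma\in W_E$ acting by $f\mapsto f\circ\gamma^{-1}$.

Let $x\in L[W_E]$. The operator $S_{k,x}$ is of the form considered in (FS3), for the representation $U_k\boxtimes V_k^\vee$. It therefore acts on $i^b_\sharp\rho$ by the scalar
\[
\tr\bigl(\beta_k\circ\wedge^k\bigl(\textstyle\bigoplus_ir(\gamma_i)\bigr)\circ\alpha_k\bigr)=\tr(\wedge^kr(x)).
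\]
For $f\in\cE$, use the naturality of $S_{k,x}$ along the counit and $i^b_\sharp f$,
\[
Y\leftarrow i^b_\sharp i^{b*}Y\to i^b_\sharp\rho[t],
\]
and apply $i^{b*}$. The left arrow becomes an isomorphism, and we obtain
\[
f\circ i^{b*}(S_{k,x})=\tr(\wedge^kr(x))\,f .
\]
If $r(x)=0$, Proposition \ref{ring} thus gives $f\circ x^n=0$ for all $f\in\cE$.

Let $\mathfrak a\subset L[W_E]$ be the annihilator of $r^\vee=r_{\mu^{-1}}\circ\varphi_\rho|_{W_E}$. It is the image of the annihilator of $r$ under $\gamma\mapsto\gamma^{-1}$, so every element of $\mathfrak a$ acts nilpotently on $\cE$. Let $\tau$ be an irreducible subquotient of $\cE$. If $\mathfrak av\neq0$ for some $v\in\tau$, then $\mathfrak av=\tau$. Some element of $\mathfrak a$ then fixes $v$, which contradicts nilpotence. Hence $\tau$ is a quotient of $L[W_E]/\mathfrak a$. This left module embeds in $\End_L(r^\vee)\cong(r^\vee)^{\oplus n}$, so $\tau$ is a constituent of $r^\vee$.
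\end{proof}

\begin{thebibliography}{DHKZ26}

\bibitem[CHZ26]{CHZ}
A.~Caraiani, L.~Hamann, and M.~Zhang, \emph{Intersection cohomology of Igusa stacks}, arXiv:2607.25889.

\bibitem[Che14]{Che}
G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, Automorphic forms and Galois representations, Vol.~1, London Math. Soc. Lecture Note Ser., vol.~414, 2014.

\bibitem[DHKZ24]{DHKZ1}
P.~Daniels, P.~van Hoften, D.~Kim, and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties}, arXiv:2408.01348.

\bibitem[DHKZ26]{DHKZ2}
P.~Daniels, P.~van Hoften, D.~Kim, and M.~Zhang, \emph{Igusa stacks and the cohomology of Shimura varieties II}, arXiv:2603.24921.

\bibitem[FS21]{FS}
L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[Gre78]{Greub}
W.~Greub, \emph{Multilinear algebra}, 2nd ed., Universitext, Springer, 1978.

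\bibitem[vdH24]{vdH}
T.~van den Hove, \emph{The stack of spherical Langlands parameters}, with an appendix by S.~Cotner, arXiv:2409.09522.

\bibitem[IOP99]{IOP}
A.~Isaev, O.~Ogievetsky, and P.~Pyatov, \emph{Q-multilinear algebra}, arXiv:math/9912231.

\bibitem[Kos21]{Kos}
T.~Koshikawa, \emph{Eichler-Shimura relations for local Shimura varieties}, arXiv:2106.10603.

\bibitem[Laf18]{Laf}
V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. \textbf{31} (2018), 719--891.

\bibitem[RV14]{RV}
M.~Rapoport and E.~Viehmann, \emph{Towards a theory of local Shimura varieties}, M\"unster J. Math. \textbf{7} (2014), 273--326.

\bibitem[SW20]{SW}
P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud., vol.~207, Princeton University Press, 2020.

\bibitem[Wed00]{Wed}
T.~Wedhorn, \emph{Congruence relations on some Shimura varieties}, J. Reine Angew. Math. \textbf{524} (2000), 43--71.

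\bibitem[XZ17]{XZ}
L.~Xiao and X.~Zhu, \emph{Cycles on Shimura varieties via geometric Satake}, arXiv:1707.05700.

\bibitem[Xue20]{Xue}
C.~Xue, \emph{Cohomology with integral coefficients of stacks of shtukas}, arXiv:2001.05805.

\end{thebibliography}

\end{document}
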